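\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\bZ}{\breve{\mathbb Z}_p}
\newcommand{\bQ}{\breve{\mathbb Q}_p}
\newcommand{\XX}{\mathbb X}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Fb}{\overline F}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

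\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{construction}[lem]{Construction}
\newtheorem*{defA}{Definition A}
\newtheorem*{rkS}{Remark}
\numberwithin{equation}{section}

\title[Extending shtukas by Galois descent]{Extending $p$-adic shtukas to toroidal compactifications by Galois descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mao and Wu proved that the $p$-adic shtuka on an abelian-type Shimura variety with quasi-parahoric level extends to a log shtuka on the integral toroidal compactification, for every prime $p$. We give a short proof. Over an absolute integral closure of the model, a semi-abelian scheme gives a classical $p$-divisible group, and hence a classical shtuka. This shtuka descends because inertia acts trivially on its fibers in characteristic $p$. We deduce that triviality from neatness, by comparing characteristic polynomials.
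\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(G,X)$ be a Shimura datum of abelian type, let $p$ be a prime, and let $E$ be the completion of the reflex field at a place above $p$. Take $K=\ca G(\Z_p)K^p$ with $\ca G$ quasi-parahoric and $K^p$ neat, and write $\Sh_K$ for the Shimura variety over $E$. The tower at $p$ gives a pro-\'etale $\ca G^c(\Z_p)$-torsor on $\Sh_K$. It is de Rham \cite{LZ17}, so it defines a $\ca G^c$-shtuka $\sP_E$ \cite[\S2.6]{PR24}.

This shtuka was extended to integral models of Hodge type in \cite{PR24} and \cite{DvHKZ26}, and to those of abelian type, for $p>2$ and parahoric level, in \cite{DY25}. Integral toroidal compactifications $\sS_K^\Sigma$ of abelian type were constructed by Wu \cite{Wu25}, following \cite{FC90} and \cite{Mad19}. For smooth models of Hodge type, Inoue \cite{Ino25a} obtained a log prismatic $F$-crystal on the compactification.

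The extension of $\sP_E$ to $\sS_K^\Sigma$ in general is due to Mao and Wu \cite{MW26}. They develop local models for non-reductive groups and construct canonical integral models, with shtukas, of all boundary mixed Shimura varieties. They then make these shtukas equivariant under a cover of a torus, extend them across toric embeddings, and glue the results one stratum at a time. This suggests the following question.

\smallskip
\noindent\textbf{Q}: Can the extension be constructed in one step, without first constructing shtukas on the interior and on the boundary charts?
\smallskip

We show that it can.

\subsubsection*{Canonical extensions}

\begin{defA}[{\cite[\S\S2.1--2.2]{MW26}}]
A \emph{log point} of an fs log scheme $\mathscr X$ over $\Z_p$ is an affinoid perfectoid space $S$, with a saturated and fine perfectoid log structure $\ca M$, and a morphism $(S,\ca M)\to\mathscr X$. Log points form $\mathscr X^{\log\Diamond}$. Those given by $\ca O^+(S)$-points form $\mathscr X^{\log\diamond}$, and gluing the latter to $\mathscr X_{\Q_p}^{\log\Diamond}$ gives $\mathscr X^{\log\Diamond/}$. The three agree if $\mathscr X$ is proper. A \emph{log shtuka} assigns a shtuka on $S$ to each log point, compatibly with pullback along all morphisms of log points.
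\end{defA}

Here \emph{fine perfectoid} means that $\ca M$ is integral, that $\varprojlim_{x\mapsto x^p}\ca M\to\ca M$ is an isomorphism modulo units, and that local charts satisfy a finiteness condition. About that condition we only need to know that $\mathbb N[1/p]^r$ satisfies it.

\begin{thmA}[Mao--Wu]
Let $(G,X)$ be of abelian type, let $p$ be any prime, and let $\ca G$ be any quasi-parahoric model. Let $\sS_K^\Sigma$ be the model of \cite{Wu25} used in \cite{MW26}, with $\Sigma$ smooth and projective.
\begin{enumerate}
\item The shtuka $\sP_E$ extends to a log shtuka
\[(\sS_K^\Sigma)^{\log\Diamond}\longrightarrow\Sht_{\ca G^c,\mu^c,\delta=1}.\]
\item Let $(\Phi,\sigma)$ be a cusp label with a cone. Put $\Xi=\Delta^\circ_{\Phi,K}\backslash\sS_{K_\Phi}$, and let $\Xi\subset\Xi(\sigma)$ be the toric boundary chart. The $\ca P_\Phi^*$-shtuka on $\Xi_E$ extends to a log shtuka
\[\Xi(\sigma)^{\log\Diamond/}\longrightarrow\Sht_{\ca P_\Phi^*,\mu_\Phi^*,\delta=1}.\]
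\end{enumerate}
Both extensions are unique up to unique isomorphism. They agree with any extension over the logarithmic generic fiber, and with any extension over the $\Diamond/$-sheaf of the interior.
\end{thmA}

This is \cite[Thm.~E]{MW26} for the abelian-type models supplied by \cite[Thm.~D]{MW26}, which is the extension theorem announced in the abstract of that paper. Mao and Wu also prove that these models are canonical in the sense of Pappas and Rapoport, and they give a conditional form of the extension theorem for other Shimura data. We do not reprove those statements or the applications to stratifications. From \cite{MW26} we use only definitions.

\subsubsection*{Descent from the absolute integral closure}

Let $B$ be an absolute integral closure of a completed affine chart of $\sS_K^\Sigma$. The proof has three steps.
\begin{enumerate}
\item A shtuka with unipotent boundary monodromy extends to a log shtuka if it extends over $B$ and inertia acts trivially on its fibers in characteristic $p$ (Proposition~\ref{prop-criterion}).
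\item An abelian variety with a semi-abelian model over $B$ has a $p$-divisible group over all of $B$, given by an explicit pushout (Proposition~\ref{prop-pdiv}). This yields the extension over $B$.
\item An inertia element lifts to a semilinear endomorphism of that abelian variety, with coefficients in $\overline\Q$. Its crystalline and $\ell$-adic characteristic polynomials agree, and neatness then forces inertia to act trivially (Proposition~\ref{prop-inertia}).
\end{enumerate}
The proof of Theorem A(1) thus uses no mixed Shimura varieties, no non-reductive groups, no formal completions along the boundary, and no logarithmic Riemann--Hilbert correspondence. It does not assume a shtuka on the integral model of the interior. It also makes no use of the \'etaleness of maps between integral models, which is the purpose of the accessible liftings in \cite[\S6.2]{MW26}.

\begin{rkS}
Several ingredients have earlier sources. Lemma~\ref{lem-tate} is due to Pappas and Rapoport, and Lemma~\ref{lem-group} is an abstract form of their reduction of structure group \cite[\S4.6]{PR24}. Replacing a log structure by a root stack is standard; see \cite{TV18}. Proposition~\ref{prop-pdiv} builds on Grothendieck's finite part \cite[Exp.~IX]{SGA7}, and serves as an elementary substitute for the log $p$-divisible groups of \cite{Kat23} and \cite{Ino25b}. The group in \S\ref{subsec-aux} is modeled on constructions of Milne \cite{Mil94} and Lovering \cite{Lov17}. Viewing lifts of a rational point as isogenies with coefficients is the idea behind the twisting construction of \cite[\S3]{Kis10} and \cite[\S4]{KP18}.
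\end{rkS}

\subsubsection*{Structure of the article}
Section~\ref{sec-perf} contains two lemmas on shtukas over perfectoid rings. Section~\ref{sec-descent} proves the descent criterion, and Section~\ref{sec-semiab} treats semi-abelian schemes. Sections~\ref{sec-main} and~\ref{sec-charts} prove the two parts of Theorem A.

\subsubsection*{Notation and conventions}
Fix $\overline\Q\subset\C$ and an embedding $\overline\Q\to\overline E$ inducing the given place. Let $\mathbf x$ be a point of the reduced building that defines $\ca G$.

The group $G^c$ is the quotient of $G$ by the anti-cuspidal part of its connected center. Thus $Z(G^c)^\circ$ is \emph{cuspidal}: up to isogeny, it is the product of a split torus and an $\mathbb R$-anisotropic torus. The quasi-parahoric $\ca G^c$ is defined by the image of $\ca G(\bZ)$, and $K^c$ is the product of $\ca G^c(\Z_p)$ and the image of $K^p$.

Neatness is meant as in \cite[0.6]{Pin90}: for $(k_\ell)\in K^p$, the groups generated by the eigenvalues of the $k_\ell$ in a faithful representation have no nontrivial root of unity in common. It passes to homomorphic images.

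For a $\Z_p$-algebra $D$, the $v$-sheaf $D^\diamond$ classifies untilts $S$ with a map $D\to\ca O^+(S)$. It depends only on the $p$-adic completion of $D$. The stack $\Sht_{\ca G,\mu,\delta=1}$ is a closed substack of $\Sht_{\ca G}\times_{\Spd\Z_p}\Spd\ca O_E$. Indeed, the local model is by definition closed in the affine Grassmannian, and the condition $\delta=1$ is open and closed \cite[Thm.~3.3.5]{DvHKZ26}.

\section{Shtukas over perfectoid rings}\label{sec-perf}

\subsection{Setup}
Let $R$ be a $p$-torsion-free integral perfectoid ring with $R=R[1/p]^\circ$. Let $\xi$ generate the kernel of $W(R^\flat)\to R$, let $\varpi$ be its reduction modulo $p$, and put
\[L=R^\flat[1/\varpi],\qquad Y=R^\diamond,\qquad Y_\eta=\Spd(R[1/p],R).\]
Then $R^\flat=L^\circ$, and $W(L)$ is the $p$-adic completion of $W(R^\flat)[1/\xi]$. In Sections~\ref{sec-perf} and~\ref{sec-descent}, $\ca G$ is any smooth affine group scheme over $\Z_p$, with generic fiber $G$. We use the following known results.

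\begin{enumerate}
\item[(F1)] Shtukas satisfy $v$-descent \cite[Prop.~19.5.3]{SW20}, and two morphisms that agree at all geometric points are equal. A $\ca G$-shtuka on $Y$ is the same as a $\ca G$-torsor $\ca Q$ on $W(R^\flat)$ with an isomorphism $\varphi^*\ca Q[1/\xi]\cong\ca Q[1/\xi]$ (\cite[Cor.~5.14]{Gut23} and its Tannakian form).

\item[(F2)] In characteristic $0$, a vector shtuka is the same as a $\Z_p$-local system with a $B_{\mathrm{dR}}^+$-lattice \cite[\S2.5]{PR24}. Hence a $\ca G(\Z_p)$-torsor with an equivariant \emph{period map} $\pi$ to the $B_{\mathrm{dR}}^+$-Grassmannian $\Gr_G$ defines a $\ca G$-shtuka. When the torsor is trivialized we denote this shtuka by $\sP(\pi)$. The sheaf $\Gr_G$ is separated. For $R=\ca O_C$ with $C$ algebraically closed, vector shtukas on $Y$ and on $Y_\eta$ are equivalent (Fargues; \cite[Thm.~14.1.1]{SW20}).

\item[(F3)] There is a fully faithful functor $\XX\mapsto M(\XX)$ from $p$-divisible groups over $R$ to vector shtukas on $Y$, compatible with base change. The local system is $T_p\XX$. At a $C$-point, the lattice is the minuscule one given by the Hodge--Tate filtration $\Lie\XX\otimes C(1)\subset T_p\XX\otimes C$. Over a perfect field one recovers the Dieudonn\'e module, up to a twist \cite[Thms.~14.4.1 and 17.5.2]{SW20}.
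\end{enumerate}

\begin{lem}[{cf.\ \cite[Prop.~2.7.6]{PR24}}]\label{lem-tate}
Restriction from $Y$ to $Y_\eta$ is fully faithful on vector shtukas, and hence on $\ca G$-shtukas.
\end{lem}

\begin{proof}
Let $M,M'$ be vector shtukas on $Y$, viewed as $W(R^\flat)$-modules. A morphism on $Y_\eta$ is determined by its completion along $p=0$, which is an element $f\in\Hom(M,M')\otimes W(L)$. Write $\Hom(M,M')$ as a direct summand of a free module. By Fargues's theorem, the Teichm\"uller coefficients of the coordinates of $f$ have absolute value at most $1$ at every rank-one point. So they lie in $L^\circ=R^\flat$. Uniqueness and compatibility with Frobenius follow from the injectivity of $W(R^\flat)[1/\xi]\to W(L)$.
\end{proof}

\subsection{Reduction of the structure group}

\begin{lem}\label{lem-group}
Let $H\subset\GL(V)$ be a connected reductive group over $\Q_p$, with parahoric model $\ca H$. Let $\Lambda\subset V$ be a lattice such that the stabilizer of $\Lambda\otimes\bZ$ in $H(\bQ)$ contains $\ca H(\bZ)$ with finite index. Then an $\ca H$-shtuka $\sP$ on $Y_\eta$ extends to $Y$ if the vector shtuka $\sP(\Lambda)$ does.
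\end{lem}

\begin{proof}
Let $M$ extend $\sP(\Lambda)$.

\emph{Step 1: inverting $p$.} Every representation of $H$ is a direct summand of a sum of spaces $V^{\otimes a}\otimes V^{\vee\otimes b}$. An $H$-linear map between two such sums gives, after multiplication by a power of $p$, a map of shtukas on $Y_\eta$. This map extends to $Y$ by Lemma~\ref{lem-tate}. Taking images of idempotents, we get a tensor functor from $\mathrm{Rep}\,H$ to finite projective $W(R^\flat)[1/p]$-modules with Frobenius. It is exact because $\mathrm{Rep}\,H$ is semisimple. So it is an $H$-torsor $\ca E$. We have $\ca E(V)=M[1/p]$, and $\ca E$ agrees with $\sP$ over $W(L)[1/p]$.

\emph{Step 2: the stabilizer.} The stabilizer is $\ca H'(\bZ)$ for a quasi-parahoric $\ca H'$ with identity component $\ca H$. Consider the map of Witt vector affine Grassmannians $\iota:\Gr^W_{\ca H'}\to\Gr^W_{\GL(\Lambda)}$. Its source is ind-proper (\cite[Cor.~9.6]{BS17}, \cite[Prop.~1.21]{Zhu17}), and preimages of bounded sets are bounded, so $\iota$ is proper. It is injective on $\overline{\mathbb F}_p$-points by the definition of $\ca H'$. As the schemes are perfect, $\iota$ is a closed immersion \cite[Lem.~3.8]{BS17}.

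For a perfect $R^\flat$-algebra $D$, let $\ca Z(D)$ be the set of extensions of $\ca E$ to an $\ca H'$-torsor on $W(D)$ that induce the lattice $M\otimes W(D)$. This is a sheaf for the schematic $v$-topology \cite[Thm.~4.1]{BS17}. By a theorem of Ansch\"utz \cite[Thm.~11.4]{Ans22}, there is a $v$-cover $R^\flat\to D$ such that $\ca E$ is trivial over $W(D)[1/p]$. Then $\ca Z_D\to\Spec D$ is a pullback of $\iota$, so it is a closed immersion. Since $v$-covers are submersive, its image is the preimage of a closed subset of $\Spec R^\flat$. That subset contains the dense open set $\Spec L$, because $\sP$ gives an element of $\ca Z(L)$. Hence $\ca Z_D=\Spec D$, and by descent $\ca Z(R^\flat)$ has exactly one element $\ca Q'$.

\emph{Step 3: the identity component.} Reductions of $\ca Q'$ to the open subgroup $\ca H$ correspond to sections of the finite \'etale $R^\flat$-scheme $(\ca Q'\bmod p)/\ca H_{\mathbb F_p}$. The shtuka $\sP$ gives a section over $L$. It extends because $R^\flat$ is integrally closed in $L$. We obtain an $\ca H$-torsor $\ca Q$ on $W(R^\flat)$ that agrees with $\ca E$ after inverting $p$, and with $\sP$ over $W(L)$.

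Its Frobenius is defined over $W(R^\flat)[1/p\xi]$ and over $W(L)$. The scheme of isomorphisms is affine, so the Frobenius is defined over the intersection $W(R^\flat)[1/\xi]$. In each representation of $\ca H$, Step 1 gives a quasi-isogeny between $\ca Q|_{Y_\eta}$ and $\sP$. It is an isomorphism over $W(L)$, hence on local systems, hence of shtukas.
\end{proof}

\section{Log shtukas and Galois descent}\label{sec-descent}

\subsection{The root stack}\label{subsec-root}
Let $B_0$ be a $p$-adically complete normal domain, flat and topologically of finite type over $\ca O_E$. Assume that $B_0[1/p]$ is regular, and that $t_1,\dots,t_r\in B_0$ cut out smooth divisors in it that cross transversally. Give $\Spec B_0$ the log structure with chart $\mathbb N^r\to B_0$, $e_i\mapsto t_i$. Put $t=t_1\cdots t_r$ and
\[B_\infty=B_0[T_1^{1/p^\infty},\dots,T_r^{1/p^\infty}]/(T_i-t_i),\qquad \fX=[B_\infty^\diamond/\Z_p(1)^r].\]
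Here $\Z_p(1)$ is the $v$-sheaf $\varprojlim\mu_{p^n}$ over $\Spd\Z_p$; it is trivial in characteristic $p$. Let $\fX_\eta$ be the generic fiber of $\fX$. The locus $U=\{t\ne0\}$ in $\Spd(B_0[1/p],B_0)$ is an open substack of $\fX_\eta$.

\begin{lem}\label{lem-root}
Log $\ca G$-shtukas on $(\Spec B_0)^{\log\diamond}$ are equivalent to $\ca G$-shtukas on $\fX$. The same holds over the generic fiber.
\end{lem}

\begin{proof}
Let $(S,\ca M)$ be a log point, and let $m_i\in\ca M(S)$ be the image of $e_i$. Since $\ca M$ is integral and perfectoid, the $m_i$ have compatible $p$-power roots in $\ca M$, $v$-locally on $S$. Two choices differ by a unique section of $\Z_p(1)^r$. The images of the roots in $\ca O^+$ define a point of $B_\infty^\diamond$. This gives a functor from log points to $\fX$, along which we pull back shtukas.

Conversely, a point $s$ of $B_\infty^\diamond$ defines a log point $\lambda(s)$ with chart $\mathbb N[1/p]^r$. A section $\epsilon$ of $\Z_p(1)^r$ defines an isomorphism $\lambda(s)\cong\lambda(\epsilon s)$. So a log shtuka restricts to a shtuka on $\fX$. A choice of roots on a log point is the same as a morphism from it to some $\lambda(s)$ that is the identity on $S$. By $v$-descent, the two constructions are therefore mutually inverse.
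\end{proof}

\subsection{A Galois cover}
Let $F$ be the fraction field of $B_0$, let $\Gamma=\mathrm{Gal}(\Fb/F)$, and let $B$ be the integral closure of $B_0$ in $\Fb$. For a prime $\fp$ of $B$, let $I_\fp\subset\Gamma$ be the inertia group and $\kappa(\fp)$ the residue field, which is algebraically closed.

The $p$-adic completion $R$ of $B$ is perfectoid and $p$-torsion-free. Since $B$ is completely integrally closed, $R=R[1/p]^\circ$. We use the notation of Section~\ref{sec-perf} for this ring, so that $Y=B^\diamond$.

The diamond $Y_\eta$ is the limit of the $\Spd(B'[1/p],B')$, where $B'=B^{\Gamma'}$ and $\Gamma'$ runs over open subgroups. The transition maps are surjective, and $\{t\ne0\}$ is dense at each level. Hence $Y^\circ=\{t\neq0\}\subset Y_\eta$ is dense.

Choose compatible roots $t_i^{1/p^n}\in B$. They give a map $Y\to\fX$ and a cocycle $c(\gamma)=(\gamma t_i^{1/p^n}/t_i^{1/p^n})_{i,n}$. A point of $Y\times_\fX Y$ is a triple $(y,y',\epsilon)$, where $\epsilon\in\Z_p(1)^r$ carries $y|_{B_\infty}$ to $y'|_{B_\infty}$. Define
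\[a:\underline\Gamma\times Y\longrightarrow Y\times_\fX Y,\qquad(\gamma,y)\longmapsto\bigl(y,\;y\circ\gamma,\;y(c(\gamma))\bigr).\]

Suppose that $p\notin\fp$, and let $J=\{i:t_i\in\fp\}$. By Abhyankar's lemma, $I_\fp$ has the Kummer quotient $\widehat\Z(1)^J$, and the map $I_\fp\to\pi_1(\Spec B_0[1/pt])$ factors through it. The restriction of $c$ to $I_\fp$ is the surjection
\begin{equation}\label{eq-abh}
I_\fp\twoheadrightarrow\widehat\Z(1)^J\twoheadrightarrow\Z_p(1)^J.
\end{equation}

\begin{lem}\label{lem-cover}
The maps $Y\to B_0^\diamond$, $Y\to\fX$ and $a$ are $v$-covers.
\end{lem}

\begin{proof}
The second map pulls back to $Y\times\Z_p(1)^r\to B_\infty^\diamond$. So all three claims concern maps of the form $D'^\diamond\to D^\diamond$. Every affinoid perfectoid space has a $v$-cover whose ring $\ca O^+$ is a product of valuation rings $C^+$ with algebraically closed fraction fields $C$. It therefore suffices to lift $C^+$-points.

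A map $B_0\to C^+$ extends to $B$, and any two extensions differ by an element of $\Gamma$ because $B_0$ is normal. Two systems of roots of an element of $C$ differ by an element of $\Z_p(1)(C)$. This proves the first two claims, and reduces the third to triples $(y,y,\epsilon)$. If $C$ has characteristic $p$, then $\epsilon=1$. Otherwise put $\fp=\ker y$. Then $\epsilon\in\Z_p(1)^J$, and we apply \eqref{eq-abh}.
\end{proof}

\subsection{Uniqueness and existence}

\begin{prop}\label{prop-unique}
Given two $\ca G$-shtukas on $\fX$, or on $\fX_\eta$, every isomorphism between their restrictions to $U$ extends uniquely.
\end{prop}

\begin{proof}
By the Tannakian formalism we may work with vector shtukas. Pull them back to $Y$, or to $Y_\eta$; they acquire $\Gamma$-actions through $a$. Every finite \'etale cover of the connected space $Y_\eta$ comes from some $B'[1/p]$, and so it splits. The two local systems on $Y_\eta$ are therefore constant, with continuous $\Gamma$-actions.

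Modulo $p^n$, the given isomorphism is a locally constant function from $Y^\circ$ to a finite set, invariant under an open subgroup $\Gamma'$. It descends to $\{t\ne0\}\subset\Spa(B'[1/p],B')$. This space is connected, because bounded functions on it extend to the connected normal affinoid \cite[Thm.~1.6]{Lut74}. So the isomorphism of local systems is constant, and it extends uniquely to $Y_\eta$.

The extension matches the two lattices, since $Y^\circ$ is dense and the Grassmannian is separated. In the integral case, the resulting isomorphism extends uniquely to $Y$ by Lemma~\ref{lem-tate}. It commutes with each $\gamma\in\Gamma$ by uniqueness. By Lemma~\ref{lem-cover} it commutes with the descent data at all geometric points, so it descends.
\end{proof}

Now let $\rho:\pi_1(\Spec B_0[1/pt])\to\ca G(\Z_p)$ be continuous, and let $\pi:Y^\circ\to\Gr_G$ be a period map that is equivariant through $\rho$. They define a shtuka $\sP_U$ on $U$. Consider the following conditions.
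\begin{enumerate}
\item[(i)] If $p\notin\fp$, then $\rho(I_\fp)$ consists of unipotent elements.
\item[(ii)] The map $\pi$ extends to $Y_\eta$.
\item[(iii)] The shtuka $\sP(\pi)$ on $Y_\eta$ extends to a shtuka $\ca Q$ on $Y$.
\end{enumerate}
The extension in (ii) is equivariant by density, so $\underline\Gamma$ acts on $\sP(\pi)$. Under (iii), this action extends to $\ca Q$, by Lemma~\ref{lem-tate} for the ring of continuous functions $\Gamma\to R$. The last condition is then meaningful.
\begin{enumerate}
\item[(iv)] If $p\in\fp$, then $I_\fp$ acts trivially on $\ca Q\otimes W(\kappa(\fp))[1/p]$.
\end{enumerate}

\begin{prop}\label{prop-criterion}
Under \textup{(i)} and \textup{(ii)}, $\sP_U$ extends to $\fX_\eta$. Under \textup{(i)--(iv)}, it extends to $\fX$. The extension lies in every closed substack of $\Sht_{\ca G}\times_{\Spd\Z_p}\Spd\ca O_E$ that contains $\sP_U$.
\end{prop}

\begin{proof}
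We treat $\fX$; for $\fX_\eta$, omit the points of characteristic $p$. The action of $\Gamma$ is an isomorphism $a^*\mathrm{pr}_1^*\ca Q\cong a^*\mathrm{pr}_2^*\ca Q$. We claim that it descends along the cover $a$. This can be checked at geometric points. There it says that $\gamma$ acts trivially on $\ca Q_y$ whenever $y\circ\gamma=y$ and $y(c(\gamma))=1$.

Put $\fp=\ker y$, so that $\gamma\in I_\fp$. If $p\in\fp$, then $\ca Q_y$ comes from $\ca Q\otimes W(B/\fp)$, and the claim follows from (iv). If $p\notin\fp$, then $\gamma$ acts by $\rho(\gamma)$. The compact group $\rho(I_\fp)$ is unipotent by (i), so it is pro-$p$. Hence $\rho|_{I_\fp}$ factors through \eqref{eq-abh}, and $\rho(\gamma)=1$.

We obtain an isomorphism $\mathrm{pr}_1^*\ca Q\cong\mathrm{pr}_2^*\ca Q$. It satisfies the cocycle condition at geometric points because it comes from a group action. So $\ca Q$ descends to $\fX$, and over $U$ we recover $\sP_U$.

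The preimage in $|Y|$ of a closed substack is closed and $\Gamma$-stable. The map $|Y|\to|B_0^\diamond|$ is a quotient map \cite[Prop.~12.9]{Sch17} whose fibers are the $\Gamma$-orbits. So that preimage comes from a closed subset of $|B_0^\diamond|$ containing $U$. Now $U$ is dense in the generic fiber, and the generic fiber is dense in $|B_0^\diamond|$ by flatness \cite[Lem.~2.17]{AGLR}. This proves the last assertion.
\end{proof}

\section{Semi-abelian schemes over the absolute integral closure}\label{sec-semiab}

We keep the notation of Section~\ref{sec-descent}. A homomorphism between the generic fibers of two semi-abelian schemes over $B$ extends uniquely, by \cite[I, Prop.~2.7]{FC90} applied over some $B'$.

\subsection{A $p$-divisible group}

\begin{prop}\label{prop-pdiv}
Let $\ca A$ be a semi-abelian scheme over $B$, and let $\Lambda$ be a finite free $\Z_p$-module containing $T_p(\ca A_{\Fb})$ as a direct summand. There is a $p$-divisible group $\XX$ over $B$ with Tate module $\Lambda$, functorial in $(\ca A,\Lambda)$. Over each local ring $B_\fp$ there is a functorial exact sequence
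\begin{equation}\label{eq-finite}
0\longrightarrow\ca A^f\longrightarrow\XX\longrightarrow(\Lambda/\Lambda^f)\otimes\Q_p/\Z_p\longrightarrow0.
\end{equation}
Here $\ca A^f$ is the finite part of $\ca A[p^\infty]$, with closed fiber $\ca A_{\kappa(\fp)}[p^\infty]$ and Tate module $\Lambda^f$.
\end{prop}

\begin{proof}
Put $N=\ca A[p^n]$ and $\Theta=p^{-n}\Lambda/\Lambda\supset N(\Fb)$. The scheme $N$ is flat, separated, quasi-finite and finitely presented. By Zariski's main theorem, the closure of a point $b\in N(\Fb)$ is a section of $N$ over an open set $O_b\subset\Spec B$. By flatness, these sections cover $N$. Put $O_b=\emptyset$ for the other $b\in\Theta$. Then $O=\coprod_bO_b$ is an open subgroup of the constant group $\Theta_B$. Define $\XX_n$ as the pushout of abelian fppf sheaves
\[N\longleftarrow O\longrightarrow\Theta_B.\]

Fix $\fp$, and let $\Theta^f=\{b:\fp\in O_b\}$. If $b\in\Theta^f$ and $b'\notin\Theta^f$, the two sections meet over a closed subset of $O_b$ that misses $\fp$. So on a neighborhood of $\fp$, the sections indexed by $\Theta^f$ are everywhere defined and disjoint from the others. Their union underlies an open and closed subgroup $N^f\subset N$. It is universally closed, and hence finite locally free.

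On this neighborhood, the translates $b+N^f|_{O_b}$, for $b\in\Theta/\Theta^f$, are open and disjoint, and they cover $N$. This says that $N=(N^f\times O)/\Theta^f$. Therefore
\[\XX_n=(N^f\times\Theta)/\Theta^f,\]
which is a finite disjoint union of copies of $N^f$. So $\XX_n$ is finite locally free.

Over $B_\fp$, the groups $N^f$ for varying $n$ have the same orders as the $\ca A_{\kappa(\fp)}[p^n]$, and each is the $p^n$-torsion of the next. So they form a $p$-divisible group $\ca A^f$, whose Tate module is a direct summand of $\Lambda$. A choice of complement identifies $(\XX_n)_n$ with $\ca A^f\times(\Lambda/\Lambda^f)\otimes\Q_p/\Z_p$. Hence $(\XX_n)_n$ is a $p$-divisible group, and \eqref{eq-finite} is exact.
\end{proof}

For the rest of this section, assume that $\ca A$ is an abelian scheme over $B[1/pt]$. Put $A=\ca A_{\Fb}$, $\Lambda=T_pA$ and $M=M(\XX_R)$.

\begin{lem}\label{lem-ht}
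At a point $B\to\ca O_C$ of $Y^\circ$, the Hodge--Tate filtrations of $\XX_{\ca O_C}$ and of the abelian variety $\ca A_C$ coincide.
\end{lem}

\begin{proof}
The point factors through a local map $B_\fp\to\ca O_C$. The base change of $\ca A^f$ is the $p$-divisible group of the formal completion of $\ca A_{\ca O_C}$. By \cite[Prop.~III.3.1]{Sch15}, the image of its Lie algebra in $\Lambda\otimes C(-1)$ gives the Hodge--Tate filtration of $\ca A_C$. By \eqref{eq-finite}, $\Lie\ca A^f=\Lie\XX$.
\end{proof}

\subsection{Semilinear endomorphisms}
For $\gamma\in\Gamma$, put $\ca D_\gamma=\Hom({}^\gamma\!A,A)\otimes\Q$. An element $u\in\ca D_\gamma$ acts on each rational Tate module $V_\ell=V_\ell A$ by $x\mapsto u(\gamma x)$. By Proposition~\ref{prop-pdiv}, it also acts $\gamma$-semilinearly on $M[1/p]$. Fix $\fp$ containing $p$, and put $\kappa=\kappa(\fp)$. If $\gamma\in I_\fp$, then $u$ acts linearly on $M_\kappa=M\otimes W(\kappa)[1/p]$.

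\begin{lem}\label{lem-charpoly}
Let $\gamma\in I_\fp$.
\begin{enumerate}
\item For $u\in\ca D_\gamma$, the characteristic polynomials of $u$ on $M_\kappa$ and on all $V_\ell$ with $\ell\ne p$ are rational and equal.
\item Fix a model of $A$ over a finite extension of $F$. If $\gamma$ lies in a small enough open subgroup of $\Gamma$, the descent isomorphism ${}^\gamma\!A\cong A$ acts trivially on $M_\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $u$ specializes to $u_\kappa\in\mathrm{End}(\ca A_\kappa)\otimes\Q$. For every prime $\ell$, let $V_\ell^f\subset V_\ell$ be given by the torsion points that extend over $B_\fp$. For $\ell\ne p$ we have $V_\ell^f=V_\ell(\ca A_\kappa)$. By \eqref{eq-finite}, $M_\kappa$ is an extension of $(V_p/V_p^f)\otimes W(\kappa)[1/p]$ by the rational Dieudonn\'e module of $\ca A_\kappa[p^\infty]$.

On these subspaces, $u$ acts through $u_\kappa$. There the assertion is clear for the maximal torus $T_\kappa\subset\ca A_\kappa$, and classical for the abelian quotient \cite[V.2]{Dem72}.

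For the quotients, fix a polarization of $A$. Grothendieck's orthogonality theorem \cite[Exp.~IX, 2.4 and 5.2]{SGA7} says that $V_\ell^f$ is the annihilator of the toric part $X_*(T_\kappa)\otimes\Q_\ell(1)$, for every $\ell$ including $p$. (Apply it to a discrete valuation centered at $\fp$ on a field of definition.) Thus $V_\ell/V_\ell^f=X^*(T_\kappa)\otimes\Q_\ell$. On this space, $u$ acts as its adjoint $u^\dagger\in\Hom(A,{}^\gamma\!A)\otimes\Q$ acts on $X^*(T_\kappa)\otimes\Q$. This is independent of $\ell$.

(2) Choose $\Gamma'$ such that $\ca A$ and the polarization descend to $B^{\Gamma'}$. Then $\gamma\in\Gamma'\cap I_\fp$ acts trivially on $\ca A_\kappa$. By \eqref{eq-finite}, it acts trivially on the connected part of $\XX_\kappa$.

The Hodge--Tate filtration of $\XX$ is Lagrangian for the Weil pairing on $Y^\circ$ by Lemma~\ref{lem-ht}, and so on $Y_\eta$ by density. By Lemma~\ref{lem-tate} and (F3), the pairing comes from a $\Gamma'$-equivariant isogeny $\XX_R\to\XX_R^\vee$. So the \'etale part of $\XX_\kappa$ is equivariantly isogenous to the dual of its multiplicative part, and $\gamma$ acts trivially on it too. As $\kappa$ is perfect, $\XX_\kappa$ is canonically the product of its connected and \'etale parts.
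\end{proof}

\section{Canonical extensions on toroidal compactifications}\label{sec-main}

We return to the notation of the introduction.

\subsection{The integral models}
Since $\Sigma$ is smooth, $\sS_K^\Sigma$ has an affine \'etale cover on which the log structure has charts $\mathbb N^r$, cutting out a normal crossings divisor in the smooth generic fiber \cite{Wu25}. By excellence, the $p$-adic completions of these affine schemes are finite disjoint unions of spectra of rings $B_0$ as in \S\ref{subsec-root}. We need one further feature of the models.

\begin{construction}\label{const-wu}
The model $\sS_K^\Sigma$ is built in \cite[Intro.\ and \S4.2]{Wu25} from the following data; see also the summary in \cite[\S6.2.1]{MW26}.
\begin{enumerate}
\item There is a Hodge-type datum $(G_0,X_0)$ with reflex field contained in $E$, and a reductive group $G'\supset G$ with $G'^{\der}=G^\der$. There is a map $G_0\to G'$ that is a central isogeny on derived groups and identifies the adjoint data. There is a level $K'\subset G'(\Af)$ that contains $K$ and fixes $\mathbf x$.
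\item For each $\alpha$ in a finite subset of $G'(\Af)$, there is a Hodge embedding $G_0\subset\GSp(V_\alpha)$ and a lattice $\Lambda_\alpha\subset V_\alpha\otimes\Q_p$. The stabilizer of $\Lambda_\alpha\otimes\bZ$ in $G_0(\bQ)$ is the Bruhat--Tits stabilizer group of $\alpha_p\mathbf x$. Normalizing the corresponding Faltings--Chai compactification gives a compactified model $\sS_\alpha$ for $G_0$, which carries a semi-abelian scheme.
\item After a normalized finite base change, there are maps
\[\sS_K^\Sigma\longrightarrow\sS'\longleftarrow\coprod\nolimits_\alpha\sS_\alpha,\]
of which the second is finite and surjective. Here $\sS'$ is a compactified model for $G'$ at level $K'$. On complex points of the interiors, the maps are $[h,g]\mapsto[h,g]$ and $[h_0,g_0]\mapsto[h_0,g_0\alpha]$, where the symmetric domains are compared through their adjoint images.
\end{enumerate}
\end{construction}

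Fix one of the rings $B_0$. Its cardinality is that of $\C$, so we may choose an isomorphism $\Fb\cong\C$ over $\overline\Q$. The generic point of $\Spec B\to\sS_K^\Sigma$ becomes a point $[h,g]\in\Sh_K(\C)$.

\begin{lem}\label{lem-model}
After conjugating $X_0$ by an element of $G^\ad(\Q)$, there are $h_0\in X_0$ with $h_0^\ad=h^\ad$, a Hodge embedding $G_0\subset\GSp(V_0)$, and a lattice $\Lambda_0\subset V_0\otimes\Q_p$, with the following properties.
\begin{enumerate}
\item The stabilizer of $\Lambda_0\otimes\bZ$ in $G_0(\bQ)$ is the Bruhat--Tits stabilizer group of $g_p\mathbf x$.
\item Some abelian variety $A_0$ with rational homology $(V_0,h_0)$ and $T_pA_0=\Lambda_0$ has a semi-abelian model over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $B$ is normal with algebraically closed fraction field, so $B$-points lift along finite surjections. Lift our point of $\sS'$ to some $\sS_\alpha$, with generic point $[h_0,g_0]$. There is $q\in G'(\Q)$ with $qh_0^\ad q^{-1}=h^\ad$ and $qg_0\alpha\in gK'$. Pull back the semi-abelian scheme. Its generic fiber has homology $(V_\alpha,h_0)$ and Tate module $g_{0,p}\Lambda_\alpha$. The stabilizer of this lattice is attached to $g_{0,p}\alpha_p\mathbf x=q^{-1}g_p\mathbf x$. Now transport these data by the automorphism of $G_0$ induced by $q$.
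\end{proof}

Hecke translation by $g$ replaces $K$, $\ca G$ and $\mathbf x$ by their conjugates, and it respects the shtukas on the generic fibers. So we assume from now on that $g=1$.

\subsection{An auxiliary Hodge-type datum}\label{subsec-aux}

\begin{lem}\label{lem-aux}
There are a Hodge-type datum $(H,X_H)$ with Hodge embedding $H\subset\GSp(V)$, a morphism $(H,X_H)\to(G^c,X^c)$, a point $\tilde h\in X_H$ over the image of $h$, and a lattice $\Lambda\subset V\otimes\Q_p$, such that:
\begin{enumerate}
\item $H^\ad=G^\ad$, and the reflex field of $H$ is contained in $E$;
\item the parahoric $\ca H$ attached to $\mathbf x$ maps to $\ca G^c$, and $(\ca H,\Lambda)$ satisfies the hypothesis of Lemma~\ref{lem-group};
\item some abelian variety $A$ with rational homology $(V,\tilde h)$ and $T_pA=\Lambda$ has a semi-abelian model $\ca A$ over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H_1=(G_0\times_{G^\ad}G^c)^\circ$. Its derived group is the graph of $G_0^\der\to G^c$. Let $T=H_1/H_1^\der$, and let $\mu_T$ be the Hodge cocharacter of $T$ given by $(h_0,h)$. The torus $T$ is cuspidal, so it splits over a CM field and $\mu_T+\bar\mu_T$ is defined over $\Q$. Also, $\mu_T$ is defined over $E$. After adjoining an imaginary quadratic field in which $p$ splits, we get a CM field $\mathbb L\subset E$ over which $\mu_T$ is defined.

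Let $\mathsf S$ be the Serre torus of $\mathbb L$. Its characters are the functions $f:\Hom(\mathbb L,\overline\Q)\to\Z$ with $f+\bar f$ constant. Evaluation at the inclusion is a cocharacter $\mu_{\mathsf S}$, defined over $\mathbb L$. It is the Hodge cocharacter of a homomorphism $h_{\mathsf S}$ with Mumford--Tate group $\mathsf S$. The map $\chi\mapsto(\tau\mapsto\langle\chi,\tau\mu_T\rangle)$ on characters defines $\mathsf S\to T$, carrying $\mu_{\mathsf S}$ to $\mu_T$.

The indicator functions of the CM types generate $X^*(\mathsf S)$. They are the weights of a faithful rational representation $V_{\mathsf S}$, which is the homology of a CM abelian variety. Put
\[H=H_1\times_T\mathsf S,\qquad\tilde h=(h_0,h,h_{\mathsf S}),\qquad V=V_0\oplus V_{\mathsf S}.\]
Then $H$ is an extension of $\mathsf S$ by $G_0^\der$, and it embeds in $G_0\times\mathsf S$. The similitude characters of $V_0$ and of a polarization of $V_{\mathsf S}$ both factor through $\mathsf S$. They agree on $\mu_{\mathsf S}$, so they are equal. Thus $V$ is a Hodge embedding. The reflex field is generated by those of $G^\ad$ and $\mathsf S$, which gives (1).

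Choose $\Lambda_{\mathsf S}\subset V_{\mathsf S}\otimes\Q_p$ stable under the parahoric model of $\mathsf S$, and put $\Lambda=\Lambda_0\oplus\Lambda_{\mathsf S}$. By functoriality of the Kottwitz map, $\ca H$ maps to the parahoric models of $G_0$, $G^c$ and $\mathsf S$. So the stabilizer of $\Lambda\otimes\bZ$ contains $\ca H(\bZ)$. It is bounded and fixes $\mathbf x$, so the index is finite. This gives (2).

For (3), take the product of $A_0$ and a CM abelian variety with homology $V_{\mathsf S}$ and Tate module $\Lambda_{\mathsf S}$. The latter extends to an abelian scheme over $\overline\Z\subset B$.
\end{proof}

\subsection{The extension over $B$}\label{subsec-over-B}
Write $\Sh(H)$ and $\Sh(G^c)$ for the Shimura varieties over $E$ at infinite level. Both connected centers are cuspidal. Hence $\Sh(H)(\C)=H(\Q)\backslash X_H\times H(\Af)$, similarly for $G^c$, and $\Sh(G^c)\to\Sh_{K^c}(G^c)$ is a $K^c$-torsor.

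Let $\tilde z=[\tilde h,1]\in\Sh(H)(\Fb)$, with image $z\in\Sh(G^c)(\Fb)$. Both towers are pro-finite over $\Sh_{K^c}(G^c)$, so these points extend to $\Spec B[1/pt]$. Define
\[\rho=(\rho_\ell)_\ell:\Gamma\to K^c\qquad\text{by}\qquad\gamma z=z\rho(\gamma).\]
The de Rham torsors give period maps $\pi_H:Y^\circ\to\Gr_H$ and $\pi:Y^\circ\to\Gr_{G^c}$. By functoriality, $\pi$ is induced by $\pi_H$. The pullback of $\sP_E$ to $U$ is the shtuka defined by $(\rho_p,\pi)$.

\begin{prop}\label{prop-over-B}
The pair $(\rho_p,\pi)$ satisfies conditions \textup{(i)--(iii)} of Section~\ref{sec-descent}.
\end{prop}

\begin{proof}
At neat level, the local systems attached to representations of $G^c$ have unipotent monodromy along the toroidal boundary. This is classical; see \cite[\S5.2]{DLLZ23}. It gives (i).

Over $B[1/pt]$, the scheme $\ca A$ is the pullback by $\tilde z$ of the universal abelian scheme, since both extend $A$. So Section~\ref{sec-semiab} applies and gives $\XX$ and $M$. The lattice attached to the de Rham local system $T_p$ of an abelian scheme is given by its Hodge--Tate filtration \cite[\S2.2]{CS17}. By Lemma~\ref{lem-ht}, the period map $Y_\eta\to\Gr_{\GL(V)}$ of $M$ therefore agrees with $\pi_H$ on $Y^\circ$.

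The map $\pi_H$ takes values in a minuscule Schubert variety of $H$, which is closed in $\Gr_{\GL(V)}$. By density, all of $Y_\eta$ maps into it. So $\pi_H$ extends to $Y_\eta$, which gives (ii), and $M$ extends $\sP(\pi_H)(\Lambda)$. By Lemma~\ref{lem-group}, $\sP(\pi_H)$ extends to an $\ca H$-shtuka $\ca Q_H$ on $Y$, with $\ca Q_H(\Lambda)=M$. Its pushout $\ca Q$ along $\ca H\to\ca G^c$ gives (iii).
\end{proof}

\subsection{Triviality of inertia}\label{subsec-inertia}
Fix $\fp$ containing $p$, let $\Omega$ be an algebraic closure of $W(\kappa(\fp))[1/p]$, and trivialize $\ca Q_H$ over $\Omega$. The action of $I_\fp$ on $\ca Q$ gives a homomorphism
\[j:I_\fp\longrightarrow G^c(\Omega).\]
Let $Z$ be the kernel of $H\to G^c$; it is central. We view $\ca D_\gamma$ as an affine space over $\Q$.

\begin{lem}\label{lem-lift}
For $\gamma\in I_\fp$ there is a $\Q$-subvariety $Z_\gamma\subset\ca D_\gamma$ with the following properties.
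\begin{enumerate}
\item For every prime $\ell$, the action on $V_\ell$ identifies $Z_\gamma\otimes\Q_\ell$ with the fiber of $H\to G^c$ over $\rho_\ell(\gamma)$.
\item The action on $M_\kappa\otimes\Omega$ identifies $Z_\gamma\otimes\Omega$ with the fiber over $j(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\gamma\tilde z=[h',g']$. By the moduli interpretation of the Siegel variety, ${}^\gamma\!A$ has rational homology $(V,h')$, and $\gamma:V_\ell A\to V_\ell({}^\gamma\!A)$ is $g'_\ell$. Since $\gamma z=z\rho(\gamma)$, there is $q\in G^c(\Q)$ such that
\[qh'q^{-1}=h\qquad\text{and}\qquad qg'=\rho(\gamma)\]
after projection to $G^c$. Let $Z_\gamma$ be the fiber of $H\to G^c$ over $q$.

This fiber is nonempty. Indeed, the cokernel of $H\to G^c$ is a cuspidal torus, so its rational points are discrete in its finite adelic points. The image of $q$ in it lies in the image of $K^c$. It therefore has finite order, and is trivial by neatness.

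Let $u\in Z_\gamma(\C)$. The homomorphisms $uh'u^{-1}$ and $\tilde h$ agree in $H^\ad$ and in $H/H^\der$, so they are equal. The linear span of $Z_\gamma$ in $\mathrm{End}(V)$ is thus a rational subspace consisting of morphisms of Hodge structures $(V,h')\to(V,\tilde h)$. This embeds $Z_\gamma$ in $\ca D_\gamma$. A point $u$ acts on $V_\ell$ by $ug'_\ell$, which proves (1).

For (2), let $k$ be a number field and $u\in Z_\gamma(k)$. Then $u$ is a $\gamma$-semilinear automorphism of $M[1/p]\otimes_\Q k$. Extend scalars along the injection
\[W(R^\flat)[1/p]\otimes_\Q k\hookrightarrow W(L)[1/p]\otimes_\Q k.\]
Over the larger ring, $\ca Q_H$ is trivialized by $\tilde z$. There $u$ becomes $ug'_p\otimes\gamma$, and the action of $\gamma$ on $\ca Q$ becomes $\rho_p(\gamma)\otimes\gamma$. By (1), $u$ preserves the $H$-structure and induces the action of $\gamma$ on $\ca Q$. These are closed conditions, so they hold over the smaller ring too.

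Specializing to $\Omega$, we see that $Z_\gamma\otimes\Omega$ maps into the fiber over $j(\gamma)$. The same computation shows that this map is $Z$-equivariant. It is a map of $Z$-torsors, and so an isomorphism.
\end{proof}

\begin{prop}\label{prop-inertia}
The homomorphism $j$ is trivial; that is, condition \textup{(iv)} holds.
\end{prop}

\begin{proof}
We first claim that, for $\gamma\in I_\fp$ and $\ell\ne p$,
\begin{equation}\label{eq-unip}
j(\gamma)\text{ is unipotent}\iff\rho_\ell(\gamma)\text{ is unipotent}.
\end{equation}
The map $H^\der\to G^{c,\der}$ is a central isogeny. So over an algebraically closed field, an element of $G^c$ is unipotent if and only if it has a unipotent lift to $H$. By Lemma~\ref{lem-charpoly}(1), the coefficients of the characteristic polynomial on $V_\ell$ and on $M_\kappa$ are the same polynomial functions on $\ca D_\gamma$, defined over $\Q$. Hence one closed $\Q$-subscheme of $Z_\gamma$ is the unipotent locus in both realizations. By Lemma~\ref{lem-lift}, each side of \eqref{eq-unip} says that this subscheme is nonempty.

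Next, $j$ has finite image. Choose a small level in $H(\Af)$ that maps into $K^c$. If $\gamma$ fixes the image of $\tilde z$ at this level, we may take $h'=\tilde h$ and $q=1$ in Lemma~\ref{lem-lift}. The point $1\in Z_\gamma$ is then the descent isomorphism of $A$. By Lemma~\ref{lem-charpoly}(2), $j$ is trivial on an open subgroup of $I_\fp$.

Let $n$ be the order of $j(\gamma)$. By \eqref{eq-unip}, $\rho_\ell(\gamma)^m$ is unipotent exactly when $n$ divides $m$. So the eigenvalues of $\rho_\ell(\gamma)$ in a faithful representation generate the group of $n$-th roots of unity, for every $\ell\neq p$. The image of $K^p$ in $G^c(\mathbb A_f^p)$ is neat, so $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
Propositions~\ref{prop-over-B} and~\ref{prop-inertia} verify the hypotheses of Proposition~\ref{prop-criterion} for each ring $B_0$. By Lemma~\ref{lem-root}, we get a log shtuka on each member of the affine \'etale cover, with values in the closed substack $\Sht_{\ca G^c,\mu^c,\delta=1}$. By Proposition~\ref{prop-unique}, these extensions are uniquely isomorphic on overlaps. They glue by (F1) to a log shtuka on $(\sS_K^\Sigma)^{\log\diamond}$, which equals $(\sS_K^\Sigma)^{\log\Diamond}$ by properness. Uniqueness and the compatibilities follow from Proposition~\ref{prop-unique}, applied to the charts, to their generic fibers, and to charts of the interior.
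\end{proof}

\section{Shtukas on the boundary charts}\label{sec-charts}

Let $(P^*,D^*)$ be the rational boundary component of $(G^c,X^c)$ determined by $\Phi$. The smooth model $\ca P^*=\ca P_\Phi^*$ is defined by
\[\ca P^*(\bZ)=P^*(\bQ)\cap g_\Phi\ca G^c(\bZ)g_\Phi^{-1}.\]
The shtuka on $\Xi_E$ is attached to the pullback of the de Rham torsor on the mixed Shimura variety of $(P^*,D^*)$. Section~\ref{sec-descent} allows non-reductive groups, so we can repeat the argument with a $1$-motive in place of $A$.

\begin{proof}[Proof of Theorem A(2)]
Let $B_0$ come from an affine \'etale chart of $\Xi(\sigma)$. The generic point of $\Spec B$ is represented by $[h,b]$ with $h\in D_\Phi$ and $b\in P_\Phi(\Af)$. Put $g=bg_\Phi$.

\emph{Step 1: the $1$-motive.} In \cite[\S4.2]{Wu25}, the boundary charts are obtained from the Siegel boundary charts by the normalizations and finite quotients of Construction~\ref{const-wu}. A Siegel boundary variety carries a polarized $1$-motive \cite[\S2.2]{Mad19}. Its semi-abelian part is defined on the base of the torus torsor, and hence on the whole toric chart. So the proof of Lemma~\ref{lem-model} applies, with $h_0$ a point of a boundary component and $A_0$ a $1$-motive. As before, we reduce to $g=1$.

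Apply the construction of Lemma~\ref{lem-aux} to the components of $X_0$ and $X$ that give rise to $h_0$ and $h$. We get $H$, $V$ and $\Lambda$. Let $(P_H,D_H)$ be the corresponding boundary component of $H$. The map $P_H\to P^*$ is surjective with central kernel, and $\tilde h=(h_0,h,h_{\mathsf S})$ lies in $D_H$. The mixed Hodge structure $(V,\tilde h)$ is that of a polarizable $1$-motive $A$ with $T_pA=\Lambda$. Its semi-abelian part has a model $\ca A$ over $B$ of constant toric rank.

Define $\XX$ by Proposition~\ref{prop-pdiv}, and put $M=M(\XX_R)$. Define $\tilde z$, $\rho$, $\pi_H$ and $\pi$ as in \S\ref{subsec-over-B}, using the towers of $P_H$ and $P^*$. Condition (i) holds because the monodromy of the torus torsor lies in the unipotent radical.

\emph{Step 2: the period map.} At a $C$-point of $Y^\circ$, the filtration given by $\pi_H$ is $P_H(C)$-conjugate to the sum of the parts of $V_C$ of types $(-1,-1)$ and $(-1,0)$. So it lies between $W_{-2}V_C$ and $W_{-1}V_C$. By functoriality, it is the preimage of the Hodge--Tate filtration of the abelian part. By \eqref{eq-finite}, the filtration of $\XX$ has the same description. This replaces Lemma~\ref{lem-ht}.

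The unipotent radical acts trivially on $W_{-1}/W_{-2}$, so it fixes every such filtration. Hence the Schubert variety that receives $\pi_H$ is that of any Levi subgroup $H_h\subset P_{H,\Q_p}$. As in Proposition~\ref{prop-over-B}, $\pi_H$ extends to a map $Y_\eta\to\Gr_{H_h}$, and $M$ extends the associated vector shtuka. This gives (ii).

\emph{Step 3: the structure group.} The group $P_H$ is normal in a parabolic subgroup $Q\subset H$ with the same unipotent radical. Choose a maximal $\Q_p$-split torus of $Q$ whose apartment contains $\mathbf x$, and let $L_Q$ be the Levi subgroup of $Q_{\Q_p}$ containing it. Take $H_h=P_H\cap L_Q$.

The group $L_Q(\bQ)\cap\ca H(\bZ)$ is parahoric \cite[Lem.~4.1.1]{HR10}. Since $H_h$ is normal in $L_Q$, the group $H_h(\bQ)\cap\ca H(\bZ)$ contains a parahoric $\ca H_h(\bZ)$ with finite index. So Lemma~\ref{lem-group} applies to $(\ca H_h,\Lambda)$ and gives an $\ca H_h$-shtuka on $Y$. Its pushout along $\ca H_h\to\ca P^*$ gives (iii).

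\emph{Step 4: inertia.} Since $P^*\subset G^c$, it suffices to check (iv) after pushing out to $G^c$. Lemma~\ref{lem-charpoly} holds for $A$. In part (1), $V_\ell/V_\ell^f$ is now the lattice part of $A$ tensored with $\Q_\ell$, so the orthogonality theorem is not needed. In part (2), we use Step 2 for Lemma~\ref{lem-ht}.

Morphisms of complex $1$-motives are the same as morphisms of their mixed Hodge structures \cite[10.1.3]{Del74}. Hence the proof of Lemma~\ref{lem-lift} applies, with $q\in P^*(\Q)$ and with $\ca Q_H$ the pushout along $\ca H_h\to\ca H$. Proposition~\ref{prop-inertia} uses only these two lemmas, so (iv) holds.

Propositions~\ref{prop-criterion} and~\ref{prop-unique} now give a unique extension over $\Xi(\sigma)^{\log\diamond}$, with values in $\Sht_{\ca P^*,\mu_\Phi^*,\delta=1}$.

\emph{Step 5: the rest of the generic fiber.} Cover the analytification of $\Xi(\sigma)_E$ by affinoids $\Spa(B_0[1/p],B_0)$ as in \S\ref{subsec-root}. By Step 2, the Schubert variety that receives $\pi$ maps isomorphically to that of the reductive quotient of $P^*$. So $\pi$ is pulled back from the pure Shimura variety of that quotient, to which all of $\Xi(\sigma)_E$ maps. Thus (i) and (ii) hold on these affinoids. The generic cases of Propositions~\ref{prop-criterion} and~\ref{prop-unique} give a unique extension over $\Xi(\sigma)_E^{\log\Diamond}$, and show that it agrees with the previous one on the overlap.
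\end{proof}

\begin{thebibliography}{DvHKZ26}

\bibitem[AGLR]{AGLR} J.~Ansch\"utz, I.~Gleason, J.~Louren\c co and T.~Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem[Ans22]{Ans22} J.~Ansch\"utz, \emph{Extending torsors on the punctured $\Spec(A_{\inf})$}, J. Reine Angew. Math. \textbf{783} (2022), 227--268.

\bibitem[BS17]{BS17} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[CS17]{CS17} A.~Caraiani and P.~Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. \textbf{186} (2017), 649--766.

\bibitem[Del74]{Del74} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[Dem72]{Dem72} M.~Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. 302, Springer, 1972.

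\bibitem[DLLZ23]{DLLZ23} H.~Diao, K.-W.~Lan, R.~Liu and X.~Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. \textbf{36} (2023), 483--562.

\bibitem[DvHKZ26]{DvHKZ26} P.~Daniels, P.~van Hoften, D.~Kim and M.~Zhang, \emph{On a conjecture of Pappas and Rapoport}, Math. Ann. \textbf{395} (2026); arXiv:2403.19771.

\bibitem[DY25]{DY25} P.~Daniels and A.~Youcis, \emph{Canonical integral models for Shimura varieties of abelian type}, Forum Math. Sigma \textbf{13} (2025), e69.

\bibitem[FC90]{FC90} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[G\"ut23]{Gut23} A.~G\"uthge, \emph{Perfect-prismatic $F$-crystals and $p$-adic shtukas in families}, arXiv:2307.01108.

\bibitem[HR10]{HR10} T.~Haines and S.~Rostami, \emph{The Satake isomorphism for special maximal parahoric Hecke algebras}, Represent. Theory \textbf{14} (2010), 264--284.

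\bibitem[Ino25a]{Ino25a} K.~Inoue, \emph{Log prismatic Dieudonn\'e theory and its application to Shimura varieties}, preprint, 2025.

\bibitem[Ino25b]{Ino25b} K.~Inoue, \emph{Log $p$-divisible groups associated with semi-abelian degeneration}, arXiv:2505.03993.

\bibitem[Kat23]{Kat23} K.~Kato, \emph{Logarithmic Dieudonn\'e theory}, arXiv:2306.13943.

\bibitem[Kis10]{Kis10} M.~Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{23} (2010), 967--1012.

\bibitem[KP18]{KP18} M.~Kisin and G.~Pappas, \emph{Integral models of Shimura varieties with parahoric level structure}, Publ. Math. IH\'ES \textbf{128} (2018), 121--218.

\bibitem[Lov17]{Lov17} T.~Lovering, \emph{Integral canonical models for automorphic vector bundles of abelian type}, Algebra Number Theory \textbf{11} (2017), 1837--1890.

\bibitem[L\"ut74]{Lut74} W.~L\"utkebohmert, \emph{Der Satz von Remmert--Stein in der nichtarchimedischen Funktionentheorie}, Math. Z. \textbf{139} (1974), 69--84.

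\bibitem[LZ17]{LZ17} R.~Liu and X.~Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. \textbf{207} (2017), 291--343.

\bibitem[Mad19]{Mad19} K.~Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 393--514.

\bibitem[Mil94]{Mil94} J.~S.~Milne, \emph{Shimura varieties and motives}, in Motives, Proc. Sympos. Pure Math. 55, Part 2, Amer. Math. Soc., 1994, 447--523.

\bibitem[MW26]{MW26} S.~Mao and P.~Wu, \emph{Canonical extensions of $p$-adic shtukas on toroidal compactifications of Shimura varieties}, arXiv:2605.30086.

\bibitem[Pin90]{Pin90} R.~Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209, 1990.

\bibitem[PR24]{PR24} G.~Pappas and M.~Rapoport, \emph{$p$-adic shtukas and the theory of global and local Shimura varieties}, Camb. J. Math. \textbf{12} (2024), 1--164.

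\bibitem[Sch15]{Sch15} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015), 945--1066.

\bibitem[Sch17]{Sch17} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[SW20]{SW20} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, Princeton Univ. Press, 2020.

\bibitem[TV18]{TV18} M.~Talpo and A.~Vistoli, \emph{Infinite root stacks and quasi-coherent sheaves on logarithmic schemes}, Proc. Lond. Math. Soc. \textbf{116} (2018), 1187--1243.

\bibitem[Wu25]{Wu25} P.~Wu, \emph{Arithmetic compactifications of integral models of Shimura varieties of abelian type}, arXiv:2505.09135.

\bibitem[Zhu17]{Zhu17} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017), 403--492.

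\end{thebibliography}
\end{document}
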